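\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Symm}{\mathrm{Sym}}

\begin{document}
\title{The highest rank of a transitive string C-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the highest rank of a string C-group which is a transitive subgroup
of $\Sym_n$ other than $\Sym_n$ and $\Alt_n$. If $n$ is composite, with least
prime divisor $p$, this rank is $n/p+p-2$, or one more if $n=8$ or
$n\equiv2\pmod4$. If $n$ is prime, we give the exact value unless
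$n=(q^s-1)/(q-1)$ with $s\ge5$, in which case it is within $2$ of $s$. We
also bound the rank in terms of an arbitrary chain of block systems.
\end{abstract}

\section{Introduction}
Much is now known about string C-groups of high rank for the symmetric and
alternating groups~\cite{fl,cflm2,cfl}. The proofs depend on controlling the
transitive parabolic subgroups, and so on bounding the rank of the other
transitive groups of degree $n$. Cameron, Fernandes, Leemans and
Mixer~\cite{cflm} obtained the bound $n/2+1$ for these groups. The aim of this
paper is to replace it by the true value in each degree.

Let $S=(\rho_0,\ldots,\rho_{d-1})$ be a sequence of involutions generating a
group $\Gamma$. We say that $\Gamma$ is a \emph{string C-group} of
\emph{rank} $d$ if
\begin{itemize}
\item $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|>1$ (the \emph{string
property});
\item $\langle X\rangle\cap\langle Y\rangle=\langle X\cap Y\rangle$ for all
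$X,Y\subseteq S$ (the \emph{intersection property}).
\end{itemize}
These are the automorphism groups of abstract regular
polytopes~\cite[Section 2E]{ARP}. The second condition implies that $S$ is
\emph{independent}: no $\rho_i$ lies in the group generated by the others. We
call an independent sequence of involutions with the string property an
\emph{independent string}.

For $n\ge4$, let $r(n)$ be the highest rank of a string C-group which is a
transitive subgroup of $\Sym_n$ other than $\Sym_n$ and $\Alt_n$. The
following is known.
\begin{itemize}
\item By \cite[Theorem 1.2]{cflm}, $r(n)=n/2+1$ if $n=8$ or
$n\equiv2\pmod4$, and $r(n)\le n/2$ otherwise.
\item Fernandes and Piedade~\cite{fp} listed the possible groups and
generators of rank at least $n/2$ for $n\ge14$, including an example of rank
$n/2+1$ omitted in~\cite{cflm}. All of them have even degree.
\item The proof of \cite[Proposition 2.1]{cflm} gives $d\le k+m-1$ when there
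are $m>2$ maximal blocks of size $k>2$. For primitive groups,
\cite[Section 3]{cflm} gives a bound of order $(\log n)^2$, apart from the
groups in Theorem~\ref{maroti}(1) below.
\end{itemize}

Our main result is the following.

\begin{thm}\label{main}
Let $n\ge4$.
\begin{enumerate}
\item Suppose that $n$ is composite, with least prime divisor $p$. Then
\[r(n)=\frac np+p-2,\]
unless $n=8$ or $n\equiv2\pmod4$, when $r(n)=n/2+1$.
\item Suppose that $n$ is a prime not of the form $(q^s-1)/(q-1)$ with $q$ a
prime power and $s\ge5$. Then $r(n)=4$ if $n=11$ or $n$ is a Fermat prime
greater than $5$, and $r(n)=2$ otherwise.
\item Suppose that $n$ is a prime of this form, and take $s$ as large as
possible. Then $s-2\le r(n)\le s+2$.
\end{enumerate}
\end{thm}

The even degrees in (1) are due to~\cite{cflm}, and (2) is assembled from
known results on almost simple groups. The odd degrees in (1), and part (3),
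are new. We have not determined the exact value in (3); the degrees below
$10^4$ in that case are $31$, $127$, $1093$, $2801$ and $8191$.

For imprimitive groups we prove two finer statements, in either parity. Say
that a transitive group has a \emph{chain of type} $(n_1,\ldots,n_t)$ if it
preserves partitions $P_0,\ldots,P_t$, where $P_0$ has one part, $P_t$
consists of singletons, and each part of $P_{i-1}$ is a union of $n_i\ge2$
parts of $P_i$. Put
\[w(1)=0,\qquad w(4)=6,\qquad w(a)=a+1\ \text{ for }a\ne1,4.\]

\begin{thm}\label{second}
Let $\Gamma$ be a transitive group generated by an independent string of
length $d$.
\begin{enumerate}
\item If $\Gamma$ has a chain of type $(n_1,\ldots,n_t)$, then
$d\le w(n_1)+\cdots+w(n_t)$. For every $t\ge3$ there are string C-groups whose
rank is only $4$ less than this bound.
\item If $\Gamma$ has $m>1$ blocks of size $k>1$, and each of $k$ and $m$ is
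odd or at least $14$, then $d\le k+m-2$. Equality holds for a string C-group
representation of $\Sym_k\wr\Sym_m$.
\end{enumerate}
\end{thm}

Some restriction is needed in (2), since rank $k+m-1$ occurs for $k=2$ and
for $k=4$ whenever $m$ is odd. Independent strings were studied for the
alternating groups in~\cite{afs}.

Section~\ref{imp} treats imprimitive groups and proves Theorem~\ref{second}
(Propositions~\ref{chain}, \ref{blocks}, \ref{wreath} and~\ref{sharp}).
Section~\ref{prim} treats primitive groups (Propositions~\ref{oddprim}
and~\ref{SL}) and completes the proof of Theorem~\ref{main}.

\section{Transitive imprimitive groups}\label{imp}

Throughout this section $\Gamma$ is a transitive group of degree $n$,
generated by an independent string $S$ of length $d$.

The \emph{diagram} is the graph on $S$ in which two generators are adjacent
if they do not commute. It is a disjoint union of paths. The
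\emph{components} of a subset of $S$ are those of the induced subgraph; each
has at most two neighbours outside it. We often use the fact that the
centraliser of a transitive group is semiregular.

\begin{prop}\label{chain}
If $\Gamma$ has a chain of type $(n_1,\ldots,n_t)$, then
$d\le\sum_iw(n_i)$.
\end{prop}

We begin with some notation. Let $\nu(a)$ be the number of prime factors of
$a$, counted with multiplicity. For all positive integers $a,b$ we have
\begin{equation}\label{super}
w(a)+w(b)\le w(ab),\qquad\text{and hence}\qquad 3\nu(a)\le w(a).
\end{equation}
Fix a point $x$, and let $B_i$ be the part of $P_i$ containing it. For
$H\le\Gamma$, let $a_i(H)$ be the length of the orbit of $B_i$ under the
stabiliser of $B_{i-1}$ in $H$. Then
\[|x^H|=a_1(H)\cdots a_t(H),\]
and $a_i(H)=n_i$ if $H$ is transitive. If $H\le K$ then $a_i(H)\le a_i(K)$,
and if $H$ is normal in $K$ then $a_i(H)$ divides $a_i(K)$.

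\begin{proof}
Let $T$ be a minimal subset of $S$ generating a transitive group. Let $U$ be
the union of its one-element components, and let $T_1,\ldots,T_e$ be its other
components. Let $C$ be the set of generators outside $T$ with no neighbour in
$T$. Then
\begin{equation}\label{count}
d\le|C|+3|U|+\sum_{j=1}^e(|T_j|+2).
\end{equation}
The group $Y=\langle C\cup U\rangle$ centralises $\langle T\rangle$, so it is
semiregular. Put $z=\nu(|Y|)-|U|$. Since $\langle U\rangle$ has order
$2^{|U|}$, a chain of subgroups from $\langle U\rangle$ to $Y$ has length at
most $z$. In particular $|C|\le z$, by independence.

List the elements of $T_1$, then those of $T_2$, and so on, in such a way that
each enlarges the orbit of $x$ under the group $H$ generated by $U$ and the
elements listed before it. This is possible. Indeed, if no unlisted element of
$T_j$ enlarged the orbit, then it would be an orbit of
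$\langle U,T_1,\ldots,T_j\rangle$. The later components commute with this
group and permute its orbits transitively, so the unlisted elements of $T_j$
could be deleted from $T$.

Let $Y(H)=\{g\in Y:x^g\in x^H\}$, which is the stabiliser of $x^H$ in $Y$.
Then $Y(\langle U\rangle)=\langle U\rangle$ and
\[|x^{YH}|=|x^H|\cdot|Y:Y(H)|.\]
So each element of the list enlarges $x^{YH}$ or $Y(H)$. If $z_j$ elements of
$T_j$ enlarge $Y(H)$, then $\sum_jz_j\le z$.

Put $K_j=Y\langle T_1,\ldots,T_j\rangle$ and
$b_{ij}=a_i(K_j)/a_i(K_{j-1})$. The group $K_{j-1}$ is normal in $K_j$. So,
while the elements of $T_j$ are added, $a_i(YH)/a_i(K_{j-1})$ is an integer
which rises from $1$ to $b_{ij}$. Hence
\[|T_j|\le z_j+\sum_i(b_{ij}-1).\]
If some $b_{ij}>1$, this gives $|T_j|+2\le z_j+\sum_iw(b_{ij})$. If not, then
$|T_j|+2\le2|T_j|\le2z_j$. Substituting in~\eqref{count}, we obtain
\[d\le3z+3|U|+\sum_{i,j}w(b_{ij})=3\nu(|Y|)+\sum_{i,j}w(b_{ij}).\]
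Now $|Y|=|x^Y|=\prod_ia_i(Y)$ and $n_i=a_i(Y)\prod_jb_{ij}$, so the result
follows from~\eqref{super}.
\end{proof}

For a single block system we can be exact.

\begin{prop}\label{blocks}
Suppose that $\Gamma$ has $m>1$ blocks of size $k>1$, where each of $k$ and
$m$ is odd or at least $14$. Then $d\le k+m-2$.
\end{prop}

The proof uses the division of $S$ into sets $L$, $C$ and $R$ introduced
in~\cite{cflm}. We need two lemmas, together with the inequality
\begin{equation}\label{half}
w(a)+w(b)\le ab/2+4\qquad(a,b\ge2,\ ab\ge14).
\end{equation}

\begin{lemma}\label{whiston}
Let $X$ be an independent subset of $\Sym_m$.
\begin{enumerate}
\item $|X|\le m-1$, with equality only if $\langle X\rangle=\Sym_m$.
\item If $\langle X\rangle$ fixes each part of a partition with $c$ parts,
then $|X|\le m-c$.
\item If $X$ is an independent string of length $m-1$, and $m$ is odd or
$m\ge7$, then after relabelling the points $X$ consists of the Coxeter
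generators $(1,2),\ldots,(m-1,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Whiston's theorem~\cite{w}. For (2), take a minimal subset $X_1$
generating the action on the first part. Multiply the other elements by
elements of $\langle X_1\rangle$ so that they act trivially on that part. They
remain independent, and induction applies.

For $m\ge7$, part (3) follows from \cite[Theorem 2.1]{cc}, as noted
in~\cite{cflm,fp}. It is clear for $m=3$. For $m=5$, the diagram of
$X=(\rho_0,\ldots,\rho_3)$ is connected, since $X$ generates $\Sym_5$. So
$\rho_0$ centralises a non-abelian group $\langle\rho_2,\rho_3\rangle$ not
containing it. This forces $\rho_0$ to be a transposition and
$\langle\rho_2,\rho_3\rangle\cong\Sym_3$. By symmetry, $\rho_3$ is a
transposition and $\langle\rho_0,\rho_1\rangle\cong\Sym_3$. Thus all four
generators are transpositions, and they form a path.
\end{proof}

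\begin{lemma}\label{central}
Let $G$ be a transitive group of degree $m$, generated by an independent set
$X$ of involutions. Suppose that $m$ is odd, or that $m\ge14$ and $G$ is
primitive.
\begin{enumerate}
\item No involution of $\Sym_m$ centralises $G$.
\item If $X$ is partitioned into $c\ge2$ sets $X_1,\ldots,X_c$ which commute
with one another, then $|X|+2c\le m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycles of an involution centralising $G$ would be blocks of size $2$,
which proves (1). Let $G_j=\langle X_j\rangle$, a normal subgroup of $G$.

Suppose that $m$ is odd. By (1), no product of $c-1$ of the $G_j$ is
transitive. So, in any ordering, each $G_j$ enlarges the orbits of the product
of its predecessors, by a factor of at least $3$. Hence $m\ge3^c$, and the
orbits of $G_j$ have size at most $m/3^{c-1}$. These orbits are permuted
transitively by the centraliser of $G_j$, so $G_j$ is faithful on each of
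them. By Lemma~\ref{whiston},
\[|X|+2c\le c(m/3^{c-1}+1)\le4cm/3^c\le8m/9\le m-1.\]

If $G$ is primitive, every $G_j$ is transitive. So the product of any $c-1$
of them is regular, and independence gives $c=2$. Then
$|X|+4\le2\log_2m+4\le m-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blocks}]
If $m$ is even and $\Gamma$ is imprimitive on the blocks, then
Proposition~\ref{chain} and~\eqref{half} give
$d\le(k+1)+(m/2+4)\le k+m-2$. So we may assume that Lemma~\ref{central}
applies to the action on the blocks. Suppose, for a contradiction, that
$d\ge k+m-1$.

Let $L$ be any minimal subset of $S$ generating the action on the blocks, so
$|L|\le m-1$. Let $C$ be the set of generators outside $L$ with no neighbour
in $L$, and let $R=S\setminus(L\cup C)$. By Lemma~\ref{central}(1), $C$ fixes
every block. Since it commutes with $L$, the actions of $\langle C\rangle$ on
the blocks are equivalent to each other, and so faithful. Thus $|C|\le k-1$.
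If $L$ had $c\ge2$ components, Lemma~\ref{central}(2) would give
$|L|+|R|\le m-1$. So $L$ is connected and $|R|\le2$.

For $\rho\in R$, let $C_\rho$ be the set of elements of $C$ commuting with
$\rho$. Then $|C_\rho|\ge|C|-1$. Choose $g\in\langle L\rangle$ such that
$\tilde\rho=\rho g$ fixes every block. This element is non-trivial, by
independence, and it centralises $C_\rho$. Therefore
\begin{equation}\label{key}
\text{on a block, $\langle C_\rho\rangle$ has non-trivial centraliser in
$\Sym_k$.}
\end{equation}

When $|L|=m-1$ we can say more. Number the blocks so that
$L=(\lambda_1,\ldots,\lambda_{m-1})$, where $\lambda_j$ induces $(j,j+1)$. Up
to reversing this numbering, $\rho$ is adjacent to $\lambda_1$ and commutes
with $\lambda_2,\ldots,\lambda_{m-1}$. The centraliser of
$\Symm\{2,\ldots,m\}$ in $\Sym_m$ is trivial for $m\ge4$. So we can take
$\tilde\rho=\rho$, or possibly $\tilde\rho=\rho\lambda_2$ if $m=3$. In either
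case $\tilde\rho$ is an involution commuting with
$\lambda_2,\ldots,\lambda_{m-1}$.

Suppose in addition that $k=3$ and $\gamma\in C_\rho$. For a set $J$ of
blocks, let $\gamma_J$ act as $\gamma$ on the blocks in $J$ and trivially
elsewhere. As $\gamma$ is a transposition on each block,
$\tilde\rho=\gamma_J$ for some $J$ invariant under $\Symm\{2,\ldots,m\}$. By
independence,
\begin{equation}\label{three}
\tilde\rho=\gamma_{\{1\}}\quad\text{or}\quad
\tilde\rho=\gamma_{\{2,\ldots,m\}}.
\end{equation}

Since $d\ge k+m-1$, there are two cases.

\medskip
\paragraph{\underline{Case 1:} $|C|=k-1$, $R\ne\emptyset$}
Here $C$ acts on a block as the Coxeter generators of $\Sym_k$. For
$\rho\in R$, the set $C_\rho$ omits at most one element of $C$, at an end of
the path. So it generates $\Sym_k$ or $\Sym_{k-1}$. By~\eqref{key}, $k=3$ and
$\rho$ has a neighbour in $C$. The diagram has no cycles, so $R=\{\rho\}$, and
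then $|L|=m-1$.

Write $C=\{\gamma,\gamma'\}$ with $\gamma\in C_\rho$, and let
$H=\langle L,\rho,\gamma'\rangle$. By~\eqref{three}, $H$ contains
$\tilde\rho\tilde\rho^{\lambda_1}=\gamma_{\{1,2\}}$, and so also
$\gamma_{\{2,3\}}$. The commutator
$[[\gamma_{\{1,2\}},\gamma'],\gamma_{\{2,3\}}]$ is a $3$-cycle on the second
block and is trivial elsewhere. Thus $H$ contains $(\Alt_3)^m$, and in
particular $\gamma\gamma'$. So $\gamma\in H$, contradicting independence.

\medskip
\paragraph{\underline{Case 2:} $|C|=k-2$, $|L|=m-1$, $R=\{\rho,\rho'\}$}
The elements $\rho$ and $\rho'$ lie at opposite ends of $L$. Since the diagram
has no cycles, they commute, and if $C$ is connected then at most one of them
has a neighbour in $C$. By Lemma~\ref{whiston}(2), $\langle C\rangle$ has at
most two orbits on a block.

Suppose that it has one. If $k$ is even, this action is primitive by
Proposition~\ref{chain} and~\eqref{half}, since $k-2>k/2+4$. So
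Lemma~\ref{central} applies to it. By part (2), $C$ is connected. By part (1),
neither of the involutions $\tilde\rho,\tilde\rho'$ centralises $C$. So both
$\rho$ and $\rho'$ have a neighbour in $C$, a contradiction.

Hence there are two orbits $O_1,O_2$ on a block. They are inequivalent, since
otherwise $|C|\le k/2-1$. The union of all $\langle C\rangle$-orbits
equivalent to $O_1$ is therefore a proper subset invariant under $L$ and $C$.
By transitivity we may assume that, in some block $B$, the element
$\tilde\rho$ maps a point $x\in O_1$ to a point $y\in O_2$. We take $\rho$ to
be adjacent to $\lambda_1$.

The $\langle C_\rho\rangle$-orbits of $x$ and $y$ are distinct and equivalent.
Let $h$ be their size and $W$ the rest of $B$. Then $\langle C_\rho\rangle$ is
faithful on the union of $W$ and the orbit of $x$. If $W$ were empty, we would
have $k=2h$ and $k-3\le h-1$, which is excluded. So Lemma~\ref{whiston}(2)
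gives
\[k-3\le|C_\rho|\le(h-1)+(k-2h-1).\]
Thus $h=1$, $|C_\rho|=k-3$ and $\langle C_\rho\rangle$ induces $\Symm(W)$. It
follows that one of $O_1,O_2$ is a single point, and that $\langle C\rangle$
induces $\Sym_{k-1}$ on the other. In particular $C$ is connected. As $\rho$
has a neighbour in $C$, we have $C_{\rho'}=C$. Now~\eqref{key} forces $k=3$,
say $C=\{\gamma\}$.

Apply~\eqref{three} to $\rho'$, with the numbering reversed. If
$\tilde\rho'=\gamma_{\{m\}}$, then $\gamma\in\langle L,\rho'\rangle$, which is
false. So $\tilde\rho'=\gamma_{\{1,\ldots,m-1\}}$. Suppose that
$\tilde\rho'=\rho'$. Then $\rho$ commutes with $\rho'$ and with
$(\rho')^{\lambda_{m-1}}$, and the union of the supports of these two elements
is the support of $\gamma$. This set is then invariant under every generator,
contrary to transitivity.

The remaining possibility is that $m=3$ and $\rho'$ acts on the blocks as
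$\lambda_1$ does. Then we may choose $L=\{\lambda_2,\rho'\}$ instead. This
gives $C=\{\gamma,\rho\}$ and $R=\{\lambda_1\}$, which was ruled out in
Case~1.
\end{proof}

We turn to examples. Write $\Gamma_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle$.
By \cite[Proposition 2E16]{ARP} and induction, involutions with the string
property have the intersection property provided that
\begin{equation}\label{IP}
\Gamma_{[i,j-1]}\cap\Gamma_{[i+1,j]}=\Gamma_{[i+1,j-1]}\qquad\text{for all }i<j.
\end{equation}
The rank $k+m-2$ is attained by $\Sym_k\times\Sym_m$ in its product action. We
show that the full wreath product attains it too. For $k=2$ this is the group
of the cube. String C-groups for $\Sym_k\wr\Sym_2$ appear in~\cite{fp,lm}, and
other constructions using wreath products in~\cite{pt}.

\begin{prop}\label{wreath}
For $k,m\ge2$, the group $\Sym_k\wr\Sym_m$ is a string C-group of rank
$k+m-2$.
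\end{prop}

\begin{proof}
Let the group act on $\{1,\ldots,k\}\times\{1,\ldots,m\}$. Let $\gamma_i$ act
as $(i,i+1)$ on the first coordinate and $\lambda_j$ as $(j,j+1)$ on the
second, and let $\tau$ be the transposition of the points $(1,1)$ and $(2,1)$.
The sequence
\[\gamma_{k-1},\ldots,\gamma_2,\ \tau,\ \lambda_1,\ldots,\lambda_{m-1}\]
has the string property. For $a\ge2$ and $b\ge1$, let $G(a,b)$ be generated by
$\tau$, the $\gamma_i$ with $2\le i<a$, and the $\lambda_j$ with $j<b$. The
conjugates of $\tau$ in $G(a,b)$ generate $(\Sym_a)^b$. So $G(a,b)$ consists of
the elements $(g_1,\ldots,g_m;\pi)$ with
\[\pi\in\Sym_b,\qquad g_1,\ldots,g_b\in\Sym_a,\qquad
g_{b+1}=\cdots=g_m\in\Symm\{2,\ldots,a\}.\]
In particular $G(k,m)=\Sym_k\wr\Sym_m$. From this description we read off
\begin{align*}
G(a,b-1)\cap G(a-1,b)&=G(a-1,b-1),\\
\langle\gamma_2,\ldots,\gamma_{a-1}\rangle\cap G(a-1,1)
&=\langle\gamma_2,\ldots,\gamma_{a-2}\rangle,\\
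\langle\lambda_1,\ldots,\lambda_{b-1}\rangle\cap G(2,b-1)
&=\langle\lambda_1,\ldots,\lambda_{b-2}\rangle
\end{align*}
for $a\ge3$ and $b\ge2$. This is~\eqref{IP} for the intervals containing
$\tau$. The other intervals consist of Coxeter generators of symmetric groups.
\end{proof}

The next construction extends the example of rank $n/2+1$ in~\cite{cflm}.

\begin{prop}\label{sharp}
Let $a_1,\ldots,a_u\ge3$ be odd. There is a transitive string C-group with a
chain of type $(a_1,\ldots,a_u,2,2)$ and rank $2+\sum_j(a_j+1)$.
\end{prop}

\begin{proof}
Let $E=\{0,e,e',e+e'\}$ be a Klein four-group, and let $a\ge3$ be odd. On
$E\times\{1,\ldots,a\}$, let $\lambda_j$ act as $(j,j+1)$ on the second
coordinate $y$. Let $\sigma$ add $e$ to the first coordinate wherever $y\ne1$,
and let $\sigma'$ add $e'$ wherever $y\ne a$. The sequence
$\sigma,\lambda_1,\ldots,\lambda_{a-1},\sigma'$ has the string property.

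A subset $J$ of this sequence generates $(M_J\times M'_J)\rtimes Q_J$. Here
$Q_J$ is generated by the $\lambda_j$ in $J$, and $M_J$ is generated by the
$Q_J$-conjugates of $\sigma$ if $\sigma\in J$ and is trivial otherwise; $M'_J$
is defined likewise from $\sigma'$. The conjugates of $\sigma$ correspond to
the points in the $Q_J$-orbit of $1$, which is an initial interval. So
$M_J\cap M_K=M_{J\cap K}$, and similarly for $M'$ and $Q$. We thus have a
string C-group $W_a$ of rank $a+1$.

An element of $W_a$ which fixes the second coordinate adds to the first a
function $\varphi(y)$ with $\sum_y\varphi(y)=0$. As $a$ is odd, $\varphi$ is
constant only if it is zero. Now let $W_{a_j}$ act on
$E\times\prod_j\{1,\ldots,a_j\}$ through $E$ and the $j$th factor, and let $E$
act by translation. These groups commute. Their product is direct, because
$c+\sum_j\varphi_j(y_j)$ vanishes identically only if every $\varphi_j$ is
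constant. Concatenating the generators gives the required string C-group.
\end{proof}

This rank is $\sum_iw(n_i)-4$. For $u=1$ there are $m=a_1$ blocks of size
$k=4$, and the rank is $k+m-1$. Theorem~\ref{second} is now proved.

\section{Primitive groups}\label{prim}

In this section $\Gamma$ is a string C-group of rank $d$ which is primitive of
odd degree $n$, and is not $\Sym_n$ or $\Alt_n$. The diagram is connected:
otherwise one component would generate a transitive normal subgroup
centralised by an involution, contrary to Lemma~\ref{central}(1).

For composite $n$ we follow~\cite{cflm} in comparing two bounds for
$|\Gamma|$. The first is Conder's theorem~\cite{conder}, that a string C-group
of rank $d\ge9$ with connected diagram has order at least $2^{2d-1}$. The
second depends on the classification of finite simple groups.

\begin{thm}[Mar\'oti~\cite{maroti}]\label{maroti}
A primitive group $G$ of degree $n$ satisfies one of the following:
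\begin{enumerate}
\item $G\le\Sym_a\wr\Sym_l$ in product action, with $\Sym_a$ acting on
$j$-subsets and $n=\binom aj^l$;
\item $G$ is a Mathieu group of degree $11$, $12$, $23$ or $24$;
\item $|G|<n^{1+\lfloor\log_2n\rfloor}$.
\end{enumerate}
\end{thm}

\begin{prop}\label{oddprim}
If $n$ is composite, with least prime divisor $p$, then $d\le n/p+p-2$.
\end{prop}

\begin{proof}
Put $f=n/p+p-2$, so that $f\ge2\sqrt n-2$, and suppose that $d>f$.

Consider case (1) of Theorem~\ref{maroti}. If $l=1$, then $2\le j\le a-2$ and
$a\ge5$. So $n\ge\binom a2$, and Lemma~\ref{whiston} gives
$d\le a-1\le2\sqrt n-2$. If $l\ge2$, then $a\ge3$ and $\Gamma$ embeds as a
proper subgroup of $\Sym_{al}$. Hence
$d\le al-2\le2a^{l/2}-2\le2\sqrt n-2$. So case (1) is excluded, and case (2)
does not arise.

In case (3), if $n\ge21$ then $f\ge8$, and Conder's theorem gives
\begin{equation}\label{order}
2^{2f+1}\le|\Gamma|<n^{1+\lfloor\log_2n\rfloor}.
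\end{equation}
Since $2f+1\ge4\sqrt n-3$, this forces $n<560$. Testing~\eqref{order} in this
range, and including the two degrees below $21$, leaves
\begin{gather*}
9,\ 15,\ 21,\ 25,\ 27,\ 33,\ 35,\ 39,\ 49,\ 55,\ 65,\ 77,\ 85,\ 91,\ 95,\ 119,\ 121,\\
133,\ 143,\ 161,\ 169,\ 187,\ 209,\ 221,\ 247,\ 289,\ 299,\ 323,\ 361,\ 391,\ 529.
\end{gather*}
Each of these is $27$ or a product of two primes. By the O'Nan--Scott theorem,
and since case (1) is excluded, $\Gamma$ is affine or almost simple.

If $\Gamma$ is affine of degree $p^a$, then
$\langle\rho_0,\rho_2,\ldots\rangle$ is an elementary abelian group of order
$2^{\lceil d/2\rceil}$ which embeds in $\GL_a(p)$. It is diagonalisable, so
$d\le2a\le f$.

For almost simple groups we use the lists of primitive groups of small degree
(\cite[Appendix B]{dm} and~\cite{rd}). If $n=9$, then $\Gamma=\PSL_2(8)$, as it
is generated by involutions. The centraliser of $\rho_0$ is then abelian, so
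$d\le3$. If $n=15$, then $\Gamma$ is one of $\Alt_6$, $\Sym_6$, $\Alt_7$ and
$\Alt_8$. Each is a proper subgroup of $\Sym_8$, so $d\le6=f$. The
possibilities in the other degrees are given in Table~\ref{small}, and in
every case $|\Gamma|<2^{2f+1}$, contradicting~\eqref{order}.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|r|c|}
\hline
Degree&Socles&Largest order&$2f+1$\\
\hline\hline
21&$\PSL_2(7)$, $\Alt_7$, $\PSL_3(4)$&$120960$&17\\
27&$\mathrm{PSU}_4(2)$&$51840$&21\\
33&$\PSL_2(32)$&$163680$&25\\
35&$\Alt_7$, $\Alt_8$&$8!$&21\\
55&$\PSL_2(11)$, $\Mat_{11}$, $\Alt_{11}$&$11!$&29\\
65&$\PSL_2(25)$, $\mathrm{PSU}_3(4)$, $\mathrm{Sz}(8)$, $\PSL_2(64)$&$1572480$&33\\
77&$\Mat_{22}$&$887040$&33\\
85&$\mathrm{PSp}_4(4)$, $\PSL_4(4)$&$1974067200$&41\\
91&$\PSL_2(13)$, $\PSL_3(9)$, $\Alt_{14}$&$14!$&37\\
119&$\mathrm{P\Omega}^-_8(2)$&$394813440$&45\\
121&$\PSL_5(3)$&$237783237120$&41\\
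133&$\PSL_3(11)$&$212427600$&49\\
\hline
\end{tabular}
\end{center}
\caption{Almost simple primitive groups, other than $\Alt_n$ and $\Sym_n$, in
the degrees $n\ge21$ allowed by~\eqref{order}.}\label{small}
\end{table}

The main examples of prime degree are linear groups, for which we prove the
following.

\begin{prop}\label{SL}
Let $s\ge5$ be coprime to $q-1$. The highest rank of $\SL_s(q)$ as a string
C-group lies between $s-2$ and $s+2$.
\end{prop}

Under this hypothesis $\SL_s(q)\cong\PGL_s(q)$ is simple, so its diagrams are
connected. It is absolutely irreducible in dimension $s$, so the upper bound
is a special case of the next lemma.

\begin{lemma}\label{linear}
Let $V$ have dimension $s$ over an algebraically closed field. Suppose that
$g_0,\ldots,g_{d-1}\in\GL(V)$ generate an irreducible group, and that $g_i$
and $g_j$ commute if and only if $|i-j|\ne1$. Then $d\le s+2$. Moreover
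$d\le s+1$ if $s\le2$ or if $\langle g_1,\ldots,g_{d-1}\rangle$ is reducible.
\end{lemma}

\begin{proof}
Write $G_{\le j}$ and $G_{\ge j}$ for the groups generated by the $g_i$ with
$i\le j$ and $i\ge j$ respectively. We use induction on $s$. The case $s=1$ is
trivial. If $s=2$ then $d\le3$, since a non-scalar matrix has commutative
centraliser. Let $s\ge3$. By Schur's lemma, $G_{\ge2}$ is reducible. So it is
enough to prove the last assertion, and then to apply it with $g_0$ deleted if
$G_{\ge1}$ is irreducible.

Let $X\ne V$ be an irreducible $G_{\ge1}$-submodule. Put $N_{-1}=X$, and let
$N_j$ be the $G_{\le j}$-submodule generated by $X$. Then $N_j$ is also
invariant under $G_{\ge j+2}$, so $N_j=N_{j+1}$ implies $N_j=V$. If $i$ is
least with $N_i=V$, it follows that
\[s\ge\dim X+i+1.\]
We are done if $d\le i+3$, so assume that $d\ge i+4$.

As a $G_{\ge i+2}$-module, $V$ is a sum of copies of $X$. So $g_j$ and
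$g_{j+1}$ do not commute on $X$ for $j\ge i+2$. Let $a\ge1$ be least such that
they do not commute on $X$ for any $j\ge a$; thus $a\le i+2$. On $X$, the
elements $g_1,\ldots,g_{a-1}$ centralise $G_{\ge a}$. Hence $X$ is a direct sum
of copies of an irreducible $G_{\ge a}$-module $Z$, of dimension $z$ say, with
$2\le z<s$. The inductive hypothesis applies to $g_a,\ldots,g_{d-1}$ on $Z$.

If $a\le i$, or if $a=i+1$ and $G_{\ge i+2}$ is reducible on $Z$, it gives
$d\le i+z+2\le s+1$. Otherwise $Z$ is irreducible for $G_{\ge i+2}$, and each
of $N_{-1},\ldots,N_i$ is a direct sum of copies of $Z$. Then $s\ge z(i+2)$.
Induction gives $d\le i+z+4$ if $z\ge3$, and $d\le i+5$ if $z=2$. In both
cases $d\le z(i+2)+1\le s+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{SL}]
It remains to prove the lower bound. Rank $3$ representations exist by results
of Nuzhin and of Conder and Oliveros (see \cite[Section 3]{survey}), which
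settles $s=5$. Let $s\ge6$. Put $N=s$ if $q$ is odd and $N=s+1$ if $q$ is even.
Let $F=\mathbb F_q$, and choose $\theta\ne0$ generating $F$ over its prime
field, with $\theta\ne-1$ if $q$ is odd. On $F^N$, with basis $e_1,\ldots,e_N$
and coordinates $x_1,\ldots,x_N$, define
\begin{gather*}
\rho_0:x\mapsto x-(2x_1+\theta x_2+\theta x_3)e_1,\\
\rho_1=(1,2)(3,4),\quad\rho_2=(2,3)(4,5),\quad
\rho_j=(j+2,j+3)\ \ (3\le j\le N-3),
\end{gather*}
where permutations act on the basis. (The generators $\rho_1,\ldots,\rho_{N-3}$
of $\Sym_N$ come from~\cite{fl}.) These $N-2$ involutions have the string
property. If $q$ is odd, let $V=F^N$. If $q$ is even, they fix the all-one
vector, and we let $V$ be the quotient by its span. We show that their images
in $\PGL(V)$ make that group a string C-group.

First we prove that they generate it. Let $G$ be the group generated on $F^N$.
Let $M$ be the additive group of linear forms $\varphi$ in $x_2,\ldots,x_N$ for
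which $x\mapsto x+\varphi(x)e_1$ lies in $G$. Multiplying $\rho_0$ by its
conjugate under $(3,4)$ shows that $\theta(x_3-x_4)\in M$. The group $M$ is
invariant under the stabiliser of $e_1$ in $G$. This stabiliser contains
$\Symm\{2,\ldots,N\}$ and the conjugate $x\mapsto x-\psi(x)e_2$ of $\rho_0$,
where $\psi=2x_2+\theta x_3+\theta x_4$. So $\varphi(e_2)\psi\in M$ whenever
$\varphi\in M$.

The coefficients occurring in $M$ therefore form a non-zero additive group
closed under multiplication by $\theta$, which must be $F$. Thus $M$ contains
$F\psi$ and its images under $\Symm\{2,\ldots,N\}$. Taking differences, it
contains all forms in $x_2,\ldots,x_N$ with coefficient sum $0$. If $q$ is odd
it contains all forms in these variables, since $2+2\theta\ne0$. In either case
$G$ induces on $V$ all transvections with centre $e_1$, and hence all those
with centre $e_i$ for any $i$. These generate $\SL(V)$.

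Now we verify~\eqref{IP} in $\PGL(V)$; it is clear for $j=i+1$, so let
$j\ge i+2$. The group $\Gamma_{[1,2]}$ is the dihedral group of the pentagon
with consecutive vertices $1,2,4,5,3$. For $j\ge3$ we have
\[\Gamma_{[1,j]}=\Sym_{j+3},\qquad
\Gamma_{[2,j]}=\langle(2,3)\rangle\times\Symm\{4,\ldots,j+3\}.\]
The matrices generating $\Gamma_{[i,j-1]}$ fix $e_{j+3}$. So if a product of
them is a scalar multiple of a permutation $\pi\in\Gamma_{[i+1,j]}$ on $V$,
then the scalar is $1$ and $\pi$ fixes $j+3$. The stabiliser of $j+3$ in
$\Gamma_{[i+1,j]}$ is $\Gamma_{[i+1,j-1]}$, unless $j=3$.

If $(i,j)=(1,3)$, then $\pi$ preserves the pentagon and fixes $1$, so
$\pi\in\langle\rho_2\rangle$. If $(i,j)=(0,3)$, define a symmetric bilinear
form $\beta$ on $\langle e_1,\ldots,e_5\rangle$ by $\beta(e_a,e_a)=2$, with
$\beta(e_a,e_b)=\theta$ for adjacent vertices and $0$ for other pairs. On this
subspace $\rho_0$ is $x\mapsto x-\beta(x,e_1)e_1$, so $\Gamma_{[0,2]}$
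preserves $\beta$. Hence $\pi$ preserves the pentagon and lies in
$\Gamma_{[1,2]}$. This proves~\eqref{IP}, and the rank is $N-2\ge s-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For composite $n$, Proposition~\ref{wreath} gives $r(n)\ge n/p+p-2$. If $n$ is
even, the rest of (1) is \cite[Theorem 1.2]{cflm}. If $n$ is odd, the upper
bound follows from Propositions~\ref{blocks} and~\ref{oddprim}, since
$k+m\le n/p+p$ for every proper factorisation $n=km$.

Let $n\ge5$ be prime. The dihedral group gives $r(n)\ge2$. By Burnside's
theorem and~\cite{gur}, a transitive group $\Gamma\ne\Alt_n,\Sym_n$ of degree
$n$ is one of the following.
\begin{itemize}
\item A subgroup of $\AGL_1(n)$. This contains no four-group, so $d\le2$.
\item $\PSL_2(11)$ or $\Mat_{11}$ with $n=11$, or $\Mat_{23}$ with $n=23$. The
first has highest rank $4$, and the others are not string
C-groups~\cite{lv,survey}.
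\item A group with $\PSL_s(q)\le\Gamma\le\PGaL_s(q)$, where
$n=(q^s-1)/(q-1)$. Here $s$ is prime and does not divide $q-1$.
\end{itemize}
Consider the last case. If $s=2$, then $n$ is a Fermat prime greater than $5$,
and $q\ge16$ is an even power of $2$. The highest rank among these groups is
then $4$, by \cite[Theorem 1.1]{cdl}. If $s$ is odd, then $q$ is not a square,
because $(q^s-1)/(q-1)$ would factorise. So $\PSL_s(q)$ has odd index in
$\PGaL_s(q)$, and $\Gamma=\PSL_s(q)\cong\SL_s(q)$, as $\Gamma$ is generated by
involutions. For $s=3$ this is not a string C-group (see~\cite{bv}
and~\cite[Section 3]{survey}). For $s\ge5$ we apply Proposition~\ref{SL}. This
proves (2) and~(3).
\end{proof}

\section{Consequences}

\begin{coro}
Suppose that each of $k,m>1$ is odd or at least $14$. The highest rank of a
regular polytope with automorphism group $\Sym_k\wr\Sym_m$ is $k+m-2$.
\end{coro}

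\begin{proof}
Apply Propositions~\ref{blocks} and~\ref{wreath} to the imprimitive action.
\end{proof}

\begin{coro}
A transitive string C-group of degree $n$ has rank at most $3\log_2n$ if it is
a $2$-group, and at most $7\log_2n$ if it is soluble.
\end{coro}

\begin{proof}
A transitive $2$-group has a chain of type $(2,\ldots,2)$, so the first bound
follows from Proposition~\ref{chain}.

For the second, use the notation of that proof, with a chain which cannot be
refined. The stabiliser of $B_{i-1}$ induces a soluble primitive group $G_i$ on
the parts of $P_i$ inside it, and $|G_i|\le n_i^{13/4}$ by the theorem of
P\'alfy and Wolf~\cite{palfy,wolf}. List $T$ so that each element enlarges the
orbit of $x$. Each element then increases some $a_i(H)$, and so enlarges the
subgroup of $G_i$ induced by $H$. Thus
$|T|\le\sum_i\log_2|G_i|\le\frac{13}4\log_2n$. Each component of $T$ at least
doubles the orbit, so $T$ has at most $2\log_2n$ neighbours. Finally
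$|C|\le\log_2n$, since $\langle C\rangle$ is semiregular.
\end{proof}

The last corollary lowers, in odd composite degree, the threshold $n/2+2$ of
\cite[Section 4]{cflm}.

\begin{coro}
Let $n$ be odd and composite, with least prime divisor $p$, and let
$\Gamma\le\Sym_n$ be a string C-group of rank at least $n/p+p$. Then each
subgroup $\langle\rho_j:j\ne i\rangle$ is intransitive or equal to $\Alt_n$. If
$\Gamma=\Alt_n$, all these subgroups are intransitive.
\end{coro}

\begin{proof}
Each is a proper subgroup of $\Gamma$ and a string C-group of rank greater
than $r(n)$.
\end{proof}

\end{document}
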